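# A short proof that spectrum occupies pseudospectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alt and Krüger proved that, for random matrices with independent entries, a variance profile and a diagonal deformation, the limiting $\varepsilon$-pseudospectrum shrinks to the support of the limiting eigenvalue distribution as $\varepsilon\downarrow0$. We give a short proof from classical tools. A leave-one-out moment inequality excludes outlying singular values, and two applications of Jensen's inequality identify the support. The proof also removes the Hölder assumptions on the profiles.

## 1. The theorem

Partition $[0,1]$ into intervals $I_1,\dots,I_K$ of positive length. Let $\mathcal I\supset[0,1]$ be the disjoint union of their closures, with Lebesgue measure. For a function $f$ on $\mathcal I$ write $\langle f\rangle=\int f$ and $f_i=f(i/n)$.

Let $a:[0,1]\to\mathbb C$, $s:[0,1]^2\to[0,\infty)$ and $A_n=\operatorname{diag}(a_i)$. Let $X_n=(x_{ij})$ be $n\times n$ random matrices on a common probability space. We assume:

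- **(H1)** The $x_{ij}$ are independent and centred, $\mathbb E|x_{ij}|^2=s(i/n,j/n)/n$, and $\mathbb E|x_{ij}|^k\le C_kn^{-k/2}$ for every $k$.
- **(H2)** The functions $a$ and $s$ extend continuously to $\mathcal I$ and $\mathcal I^2$.
- **(H3)** On each $I_k\times I_l$, the function $s$ either vanishes identically or is bounded below by a positive constant. Write $k\to l$ in the second case. This directed graph is strongly connected, and $k\to k$ for all $k$.

These are the hypotheses of [AK1, Theorem 2.4], with piecewise $\frac12$-Hölder continuity weakened to piecewise continuity.

Put $Sf(x)=\int s(x,y)f(y)\,dy$ and $S^*f(x)=\int s(y,x)f(y)\,dy$. For $\zeta\in\mathbb C$ and $\operatorname{Im}w>0$, the Dyson equation for $M:\mathcal I\to\mathbb C^{2\times2}$ with $\operatorname{Im}M\ge0$ is
$$
M=(B-w-\Sigma[M])^{-1},\qquad
B=\begin{pmatrix}0&a-\zeta\\ \overline{a-\zeta}&0\end{pmatrix},\qquad
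\Sigma[M]=\begin{pmatrix}SM^{22}&0\\0&S^*M^{11}\end{pmatrix}.\tag{1}
$$
Lemma 1 constructs the solution and shows that $m(w)=\frac12\langle\operatorname{Tr}M(w)\rangle$ is the Stieltjes transform of a probability measure $\rho_\zeta$. Define
$$
d(\zeta)=\operatorname{dist}(0,\operatorname{supp}\rho_\zeta),\qquad
U(\zeta)=\int\log|t|\,\rho_\zeta(dt),\qquad
\sigma=\frac1{2\pi}\Delta U,
$$
where the Laplacian is distributional. This is the $\sigma$ of [AK1, Proposition 3.5], because the function $L=\int_0^\infty\big(\operatorname{Im}m(\mathrm i\eta)-\frac1{1+\eta}\big)d\eta$ used there equals $-U$.

**Theorem.** *Assume (H1)–(H3).*

*(i) Almost surely, $s_{\min}(X_n+A_n-\zeta)\to d(\zeta)$ locally uniformly in $\zeta$.*

*(ii) $\{d=0\}=\operatorname{supp}\sigma$.*

*(iii) $\sigma$ is a probability measure, and the empirical eigenvalue distribution $\mu_n$ of $X_n+A_n$ converges to it weakly in probability.*

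Recall that $\operatorname{Spec}_\varepsilon(Y)=\{\zeta:s_{\min}(Y-\zeta)\le\varepsilon\}$. The deterministic sets $\operatorname{Spec}^\infty_\varepsilon=\{d\le\varepsilon\}$ are increasing and right continuous in $\varepsilon$. By (i), almost surely, for all $\varepsilon,\delta>0$,
$$
\limsup_n\operatorname{Spec}_\varepsilon(X_n+A_n)\subset\operatorname{Spec}_\varepsilon^\infty\subset\liminf_n\operatorname{Spec}_{\varepsilon+\delta}(X_n+A_n).
$$
By (ii), $\bigcap_{\varepsilon>0}\operatorname{Spec}_\varepsilon^\infty=\operatorname{supp}\sigma$. This is the full statement of the main theorem [AK1, Theorem 2.4]. Part (iii) is [AK1, Theorem 2.1], without its least singular value hypothesis A2 or its additional Hölder hypothesis A5.

### Previous work

To my knowledge, [AK1] contains the only previous proof that allows zero blocks in the profile. It has three main components:

1. The local law and eigenvalue exclusion for Kronecker matrices [AEKN], which use fluctuation averaging.
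2. A comparison of the supports for the $n$-dependent and limiting Dyson equations, using [AEK].
3. Identity (ii), imported from the 55-page companion paper [AK2]. That paper derives the density of $\sigma$, proves its strict positivity, and analyses its edge.

The general matrix concentration theory of [BvH] is another source of eigenvalue exclusion, but does not give (ii). For profiles bounded away from zero, the local-law method of [CCEJ], with input from [AK2], gives exclusion at the optimal scale. For constant $s$, outliers were studied in [BCa], and the free-probability form of (ii) is proved in [HH]. Han and Song [HS] prove convergence of eigenvalue distributions for much more general profiles, under an anticoncentration condition that excludes atoms.

### What is new

The proof below uses none of the results just described.

- Section 3 replaces components 1 and 2. The derivative of $M$ supplies a weight for which the moments of a weighted trace of $G^*G$, with $G$ the resolvent, satisfy a contracting recursion. Only one index is ever removed, and no $n$-dependent Dyson equation is solved.
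- Section 5 replaces component 3. A strengthened sub-mean-value inequality turns harmonicity of $U$ directly into a gap of $\rho_\zeta$. Neither a density nor an edge analysis is needed.

We do not recover the optimal rates of [CCEJ] or the regularity theory of [AK2], which are not part of the theorem.

### Tools

Besides standard analysis and linear algebra, we use three facts. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms.

- **(T1)** [BS2, Lemma B.26]. Let $y$ have independent centred entries of variance one, with uniformly bounded moments of each order. For deterministic $R$, we have $\mathbb E|y^*Ry-\operatorname{Tr}R|^k\le C_k\|R\|_2^k$.
- **(T2)** (Perron–Frobenius–Jentzsch; see [Sch, Chapter V].) Suppose an operator on $C(\mathcal I)$ has a continuous nonnegative kernel with a strictly positive iterate. Its spectral radius is positive, and is an eigenvalue of both the operator and its transpose, with strictly positive eigenfunctions.
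- **(T3)** (A special case of [BCh, Lemma A.1].) Let the $n\times n$ matrices $\Xi_n$ have independent centred entries, with variances bounded below and fourth moments bounded above. For every $b$ there is $b'$ such that $\mathbb P(s_{\min}(\Xi_n+P)\le n^{-b'})\to0$, uniformly over deterministic $P$ with $\|P\|\le n^b$.

Fact (T3) is used only for (iii), where it replaces an assumption of [AK1].

## 2. The resolvent and its limit

Fix $\zeta$ and put $Y=X_n+A_n-\zeta$. Following Girko [G], let $H$ be the Hermitian $2n\times2n$ matrix with $2\times2$ blocks
$$
H_{ij}=\begin{pmatrix}0&Y_{ij}\\ \overline{Y_{ji}}&0\end{pmatrix}.
$$
Its eigenvalues are plus and minus the singular values of $Y$. Let $\rho_n$ be their empirical distribution. Set $G=(H-w)^{-1}$, $\eta=\operatorname{Im}w$ and $m_n=\frac1{2n}\operatorname{Tr}G$.

Let $e_i$ be the $i$th block column of the identity, and $\xi_i=He_i-e_iH_{ii}$. Let $G^{(i)}$ be the resolvent of $H$ with block row and column $i$ deleted, padded with zeros. It is independent of $\xi_i$. Block inversion gives
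$$
G_{ii}^{-1}=H_{ii}-w-\xi_i^*G^{(i)}\xi_i,\qquad
G-G^{(i)}=(e_i-G^{(i)}\xi_i)\,G_{ii}\,(e_i^*-\xi_i^*G^{(i)}).\tag{2}
$$
In particular $G-G^{(i)}$ has rank at most two, so $\|G-G^{(i)}\|_1\le4/\eta$.

For a $2n\times2n$ matrix $R$ define
$$
\Sigma_n[R](x)=\frac1n\sum_j\operatorname{diag}\big(s(x,j/n)R_{jj}^{22},\ s(j/n,x)R_{jj}^{11}\big).
$$
Then $\|\Sigma_n[R](x)\|\le C\|R\|_1/n$. We apply $\Sigma_n$ to a matrix-valued function $f$ by taking $R_{jj}=f_j$.

The entries of $\xi_i^*R\xi_i$ are quadratic forms in the independent variables $(\overline{x_{ij}},x_{ji})_{j\ne i}$. If $R$ is independent of $\xi_i$ and $R_{ii}=0$, then
$$
\mathbb E[\xi_i^*R\xi_i\mid R]=\Sigma_n[R]_i.\tag{3}
$$

Let $\Omega_n$ be the event that $\max|x_{ij}|\le n^{-2/5}$, that $\|X_n\|_2^2\le(1+\max s)n$, and that
$$
\|\xi_i^*R\xi_i-\Sigma_n[R]_i\|\le n^{-9/10}(1+\|R\|_2)\tag{4}
$$
for all $i$, all $|w|\le n$ with $\eta\ge1/n$, and both $R=G^{(i)}$ and $R=\operatorname{Im}G^{(i)}/\eta$.

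We have $\mathbb P(\Omega_n^c)=O(n^{-k})$ for every $k$. Indeed, the nonzero variances are of order $1/n$, so (T1) applies after rescaling. Markov's inequality and a union bound give the first two conditions, and give (4), with half its right side, on an $n^{-10}$-net of values of $w$. Both sides of (4) are then $O(n^4)$-Lipschitz in $w$, which extends it to all $w$.

All error bounds stated on $\Omega_n$ are deterministic and uniform in $i$. Since $\|G\|_2^2=2n\operatorname{Im}m_n/\eta$, equations (2) and (4) give, on $\Omega_n$ and for $|w|\le n$,
$$
G_{ii}^{-1}=B_i-w-\Sigma_n[G]_i+O\big(n^{-1/15}\sqrt{1+\operatorname{Im}m_n}\,\big)\qquad(\eta\ge n^{-2/3}).\tag{5}
$$
The quantities $\operatorname{Im}m_n$, $\|G_{ii}\|$ and $\|(B_i-w-\Sigma_n[G]_i)^{-1}\|$ are all at most $1/\eta$. Hence
$$
G_{ii}=(B_i-w-\Sigma_n[G]_i)^{-1}+O(n^{-1/24})\qquad(\eta\ge n^{-1/100}).\tag{6}
$$
The constants in (5) and (6) do not depend on $\zeta$.

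**Lemma 1.** *Equation (1) has a unique solution that is jointly continuous in $(w,x)$ and holomorphic in $w$. It has the form*
$$
M(w)(x)=\int\frac{V_x(dt)}{t-w}.
$$
*The $V_x$ are positive matrix-valued measures of total mass $1$, weakly continuous in $x$, and all supported in the support of $\rho_\zeta=\frac12\int\operatorname{Tr}V_x\,dx$.*

*On $\Omega_n$, we have $G_{ii}(w)=M(w)_i+o(1)$ locally uniformly in $w$, and $\int f\,d\rho_n=\int f\,d\rho_\zeta+o(1)$ for every Lipschitz $f$.*

*Proof.* Two solutions have norm at most $1/\eta$ and satisfy $M-\tilde M=M\Sigma[M-\tilde M]\tilde M$. So they agree when $\eta^2>\max s$, and then everywhere by analyticity.

Take any sequence of outcomes in the $\Omega_n$. The functions $\Sigma_n[G(w)](x)$ are locally bounded and equicontinuous in $(w,x)$, are holomorphic in $w$, and have nonnegative imaginary part. Let $\Gamma$ be a subsequential limit and put $M=(B-w-\Gamma)^{-1}$. By (6), $G_{ii}=M_i+o(1)$ along the subsequence. Convergence of Riemann sums gives $\Gamma=\Sigma[M]$. This proves existence, and uniqueness gives convergence of the whole sequence.

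By (1), $-\mathrm i\eta M(\mathrm i\eta)\to1$ as $\eta\to\infty$, so the Herglotz representation provides $V_x$. Continuity of $M$ gives weak continuity of $V_x$. If $f\ge0$ is bounded, continuous and zero on $\operatorname{supp}\rho_\zeta$, then $x\mapsto\int f\,d\operatorname{Tr}V_x$ is continuous and nonnegative with integral zero. It therefore vanishes, which proves the support claim.

Finally, $m_n\to m$ gives weak convergence of $\rho_n$. This extends to Lipschitz $f$ because $\int t^2d\rho_n=\|Y\|_2^2/n\le C$ on $\Omega_n$. ∎

Changing $\zeta$ to $\zeta'$ changes $H$ by $|\zeta-\zeta'|$ in norm. Hence $M(w)$, and $\int f\,d\rho_\zeta$ for Lipschitz $f$, are Lipschitz in $\zeta$.

## 3. No outliers, and proof of (i)

As in [BS1], we exclude eigenvalues by bounding the resolvent close to the real axis. Step 1 below is the usual continuity argument for local laws, as in [ESY]. Step 2 takes the place of fluctuation averaging.

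**Proposition 2.** *Let $F\subset\mathbb R\setminus\operatorname{supp}\rho_\zeta$ be compact. The probability that $H$ has an eigenvalue in $F$ is $O(n^{-k})$ for every $k$.*

*Proof.* All estimates are uniform in $E\in F$. By Lemma 1, the Hermitian matrices
$$
M=\int\frac{V_x(dt)}{t-E},\qquad N=\partial_EM=\int\frac{V_x(dt)}{(t-E)^2}\ge0
$$
are continuous in $(E,x)$, and $M(E+\mathrm i\eta)=M+O(\eta)$. Equation (1) persists at $w=E$, so $M^{-1}$ is bounded. Differentiating (1) gives
$$
N=MWM,\qquad W:=1+\Sigma[N].\tag{7}
$$
Thus $W$ is diagonal, $1\le W\le C$, and $N\ge M^2\ge c>0$. Since $\Sigma[N]=W-1$ and Riemann sums converge uniformly, there is $\theta<1$ such that, for large $n$,
$$
\Sigma_n[N]\le\theta W.\tag{8}
$$

**Step 1: the diagonal blocks.** Work on $\Omega_n$, with $w=E+\mathrm i\eta$. Put
$$
D=\Sigma_n[G]-\Sigma[M],\qquad\Lambda(\eta)=\max_i\|W_i^{-1}D_i\|.
$$
Fix a small $\delta>0$. Suppose that $n^{-2/3}\le\eta\le\delta^2$ and $\Lambda(\eta)\le\delta$. Then $\Sigma_n[\operatorname{Im}G]_i=\operatorname{Im}D_i$ is bounded. Since $s$ is bounded below on the diagonal blocks, $\operatorname{Im}m_n\le C$. So (5) reads $G_{ii}^{-1}=M_i^{-1}-D_i+O(\delta^2)+o(1)$, whence
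$$
G_{ii}=M_i+M_iD_iM_i+O(\delta^2)+o(1).\tag{9}
$$
As $M_i$ is Hermitian and $D_i$ is diagonal, for $b=1,2$ we have
$$
|(M_iD_iM_i)^{bb}|\le\sum_{b'}|M_i^{bb'}|^2\,\delta W_i^{b'b'}=\delta N_i^{bb}.
$$
Apply $\Sigma_n$ to (9) and use (8). For small $\delta$ and large $n$, this gives
$$
\Lambda(\eta)\le\theta\delta+C\delta^2+o(1)<\delta.
$$

By Lemma 1, $\Lambda(\delta^2)=O(\delta^2)+o(1)<\delta$. Continuity in $\eta$ now gives $\Lambda<\delta$ on all of $[n^{-2/3},\delta^2]$. Since $\delta$ is arbitrarily small, (9) yields
$$
G_{ii}=M_i+o(1)\quad\text{on }\Omega_n,\text{ at }\eta=n^{-2/3}.\tag{10}
$$

**Step 2: a moment recursion.** Keep $\eta=n^{-2/3}$ and define
$$
R=G^*G=\frac{\operatorname{Im}G}{\eta},\qquad R^{(i)}=\frac{\operatorname{Im}G^{(i)}}{\eta},\qquad T_i=1+\xi_i^*R^{(i)}\xi_i,
$$
$$
Z=1+\frac1n\sum_j\operatorname{Tr}W_jR_{jj},\qquad Z_i=1+\frac1n\sum_j\operatorname{Tr}W_jR^{(i)}_{jj}.
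$$
By (2), $Ge_i=(e_i-G^{(i)}\xi_i)G_{ii}$, so $R_{ii}=G_{ii}^*T_iG_{ii}$. Both outer factors in the second formula of (2) have squared Hilbert–Schmidt norm $\operatorname{Tr}T_i$. Therefore $\|G-G^{(i)}\|_1\le\|G_{ii}\|\operatorname{Tr}T_i$.

On $\Omega_n$, the bound (4) and $\|R^{(i)}\|_2\le\operatorname{Tr}R^{(i)}\le nZ_i$ give $\operatorname{Tr}T_i\le Cn^{1/10}Z_i$. By (10),
$$
\frac1n\|R-R^{(i)}\|_1\le\frac{Cn^{1/10}}{n\eta}Z_i=o(1)Z_i.
$$
Consequently, on $\Omega_n$,
$$
Z_i=(1+o(1))Z,\qquad\Sigma_n[R^{(i)}]=\Sigma_n[R]+o(1)Z.\tag{11}
$$

By (7), (10) and $N\ge c$, we have $G_{ii}W_iG_{ii}^*\le(1+o(1))N_i$. Fix an integer $k\ge0$. Since $T_i\ge0$, on $\Omega_n$ we get
$$
(Z-1)Z^k\le(1+o(1))\,\frac1n\sum_i\operatorname{Tr}(N_iT_i)\,Z_i^k.
$$
Now $Z_i$ is a function of $R^{(i)}$, which is independent of $\xi_i$. By (3), replacing $T_i$ with $1+\Sigma_n[R^{(i)}]_i$ does not change the expectation of the sum.

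To bound the new sum, exchange the order of summation and use (8):
$$
\frac1n\sum_i\operatorname{Tr}\big(N_i\Sigma_n[R]_i\big)=\frac1n\sum_j\operatorname{Tr}\big(\Sigma_n[N]_jR_{jj}\big)\le\theta Z.
$$
Together with (11), this gives, on $\Omega_n$,
$$
\frac1n\sum_i\operatorname{Tr}\big(N_i(1+\Sigma_n[R^{(i)}]_i)\big)Z_i^k\le CZ^k+(\theta+o(1))Z^{k+1}.
$$
All these variables are bounded by $n^{C_k}(1+\|X_n\|_2^2)$, so $\Omega_n^c$ contributes $o(1)$ to their expectations. We conclude that
$$
\mathbb EZ^{k+1}\le C\,\mathbb EZ^k+(\theta+o(1))\,\mathbb EZ^{k+1}.
$$
The moments are finite because $Z\le C\eta^{-2}$. By induction, $\mathbb EZ^k\le C_k$ for every $k$.

An eigenvalue within $\eta$ of $E$ forces $Z\ge1/(2n\eta^2)=n^{1/3}/2$. This has probability $O(n^{-k/3})$ for every $k$. A union bound over $O(1/\eta)$ points $E\in F$ finishes the proof. ∎

**Proof of (i).** Fix $\zeta$. By Borel–Cantelli and Lemma 1, $\rho_n\to\rho_\zeta$ weakly almost surely. Hence $\limsup s_{\min}(Y)\le d(\zeta)$. Proposition 2, with $F=[-t,t]$ for rational $0\le t<d(\zeta)$, gives $\liminf s_{\min}(Y)\ge d(\zeta)$ almost surely.

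The functions $\zeta\mapsto s_{\min}(Y)$ are $1$-Lipschitz, and therefore so is $d$. Almost sure convergence on a countable dense set now gives locally uniform convergence. ∎

## 4. A bound on the imaginary axis

Write $q=|a-\zeta|^2$. Bounds of the following kind for solutions of Dyson equations appear in [CHNR, AK2]. We prove one directly for the random resolvent.

**Lemma 3.** *For $\zeta$ in a bounded set, there is $C$ such that $\operatorname{Im}m_n(\mathrm i\eta)\le C$ on $\Omega_n$ whenever $n^{-1/100}\le\eta\le1$.*

*Proof.* The diagonal entries of $G_{ii}(\mathrm i\eta)$ are $\mathrm i\alpha_i$ and $\mathrm i\beta_i$, where
$$
\alpha_i=\eta\big((YY^*+\eta^2)^{-1}\big)_{ii},\qquad\beta_i=\eta\big((Y^*Y+\eta^2)^{-1}\big)_{ii}.
$$
Both positive vectors have average $\tau:=\operatorname{Im}m_n(\mathrm i\eta)$. With $s_{ij}=s(i/n,j/n)$, set
$$
u_i=\eta+\frac1n\sum_js_{ij}\beta_j,\qquad v_i=\eta+\frac1n\sum_js_{ji}\alpha_j.
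$$
By (6), $(\alpha_i,\beta_i)=(v_i,u_i)/(q_i+u_iv_i)+O(n^{-1/24})$. Since $\eta\le u_i,v_i\le C/\eta$, it follows that
$$
\alpha_iu_i=\beta_iv_i+o(1),\qquad\alpha_iu_i+q_i\beta_i/u_i=1+o(1).\tag{12}
$$

Suppose $\tau\to\infty$ along some sequence of parameters and outcomes. Then $n\to\infty$, as $\tau\le1/\eta$. Identify a set $J\subset\{1,\dots,K\}$ with the indices $i$ such that $i/n\in\bigcup_{k\in J}I_k$, and write
$$
\alpha(J)=\frac1n\sum_{i\in J}\alpha_i,\qquad\beta(J)=\frac1n\sum_{i\in J}\beta_i,\qquad\Pi(J,J')=\frac1{n^2}\sum_{i\in J,\,j\in J'}\alpha_is_{ij}\beta_j.
$$
Pass to a subsequence on which $\beta(k)/\tau$ converges for each block $k$. Let $J\neq\emptyset$ be the set of blocks with positive limit.

By $k\to k$ and (12), $\alpha(k)\beta(k)\le C\,\Pi(k,k)\le C$. Thus $\alpha(J)=O(1/\tau)$, and in particular $J^c\ne\emptyset$. Strong connectivity gives $k\notin J$ and $l\in J$ with $k\to l$.

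Sum the first identity in (12) over $J$ and cancel $\Pi(J,J)$:
$$
\eta\beta(J)+\Pi(J^c,J)=\eta\alpha(J)+\Pi(J,J^c)+o(1)\le\alpha(J)\big(1+C\beta(J^c)\big)+o(1)=o(1).
$$
Hence $\alpha(k)\beta(l)\to0$, so $\alpha(k)\tau\to0$. On block $k$ we have $c\tau\le u_i\le C\tau$. Summing the second identity in (12) over this block gives
$$
|I_k|+o(1)\le C\big(\alpha(k)\tau+\beta(k)/\tau\big)\to0,
$$
a contradiction. ∎

Put $U_\eta(\zeta)=\int\log|t-\mathrm i\eta|\,\rho_\zeta(dt)$. This is continuous in $\zeta$, and $\partial_\eta U_\eta=\operatorname{Im}m(\mathrm i\eta)$. Letting $n\to\infty$ in Lemma 3 gives, locally uniformly in $\zeta$,
$$
\operatorname{Im}m(\mathrm i\eta)\le C,\qquad0\le U_\eta-U\le C\eta\qquad(0<\eta\le1).\tag{13}
$$
So $U$ is finite and continuous. By Weyl's lemma, $\mathcal O:=\mathbb C\setminus\operatorname{supp}\sigma$ is the largest open set on which $U$ is harmonic.

## 5. The support: proof of (ii)

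By Lemma 1, the diagonal entries of $M(\mathrm i\eta)$ are $\mathrm i\alpha$ and $\mathrm i\beta$, where $\alpha,\beta$ now denote nonnegative functions in $C(\mathcal I)$. Equation (1) becomes
$$
u=\eta+S\beta,\qquad v=\eta+S^*\alpha,\qquad g=\frac1{q+uv},\qquad\alpha=gv,\qquad\beta=gu.\tag{14}
$$
In particular $\alpha,\beta>0$. Set $p=qg$, so that $1-p=\alpha u=\beta v$.

Given $\zeta$ and $r>0$, primes denote quantities evaluated at a point $\zeta'$ of the circle $|\zeta'-\zeta|=r$, with the same $\eta$. We write $\operatorname{Av}$ for the average over this circle.

**Lemma 4.** *For all $\zeta$ and all $r,\eta>0$,*
$$
2\operatorname{Av}U_\eta(\zeta')-2U_\eta(\zeta)\ \ge\ \big\langle p\log_+(r^2/q)\big\rangle+\operatorname{Av}\big\langle(\sqrt{p'}-\sqrt p)^2\big\rangle,\tag{15}
$$
*where the first integrand is zero at points with $q=0$.*

*Proof.* We first note that
$$
2U_\eta=\langle\log(q+uv)\rangle-\langle\alpha S\beta\rangle=\langle-\log g+p-1+\eta\beta\rangle.\tag{16}
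$$
Indeed, the $\eta$-derivative of the middle expression is
$$
\langle\alpha\dot u+\beta\dot v-\dot\alpha S\beta-\alpha S\dot\beta\rangle=\langle\alpha+\beta\rangle=2\partial_\eta U_\eta,
$$
and both it and $2U_\eta$ equal $2\log\eta+o(1)$ as $\eta\to\infty$. The second equality in (16) follows from $\langle\alpha S\beta\rangle=\langle(v-\eta)\beta\rangle$.

Put $h=\log(\beta'/\beta)$. Jensen's inequality gives, pointwise,
$$
\log\frac{u'}u=\log\frac{\eta+S(\beta e^h)}{\eta+S\beta}\ge\frac{S(\beta h)}u.
$$
Multiply by $1-p=\alpha u$ and integrate:
$$
\langle(1-p)\log(u'/u)\rangle\ge\langle(v-\eta)\beta h\rangle=\langle(1-p)h\rangle-\eta\langle\beta h\rangle.
$$
Since $g=\beta/u$ and $\beta h\le\beta'-\beta$, this implies $\langle(1-p)\log(g'/g)\rangle\le\eta\langle\beta'-\beta\rangle$. By (16),
$$
2U_\eta(\zeta')-2U_\eta(\zeta)\ge\big\langle p'-p-p\log(g'/g)\big\rangle.
$$

We average the last integrand over $\zeta'$, for each fixed $x$. If $q=0$, it equals $p'=(\sqrt{p'}-\sqrt p)^2$. If $q>0$ then, apart from at most one $\zeta'$, it equals
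$$
p\log\frac{q'}q+p'-p-2p\log\sqrt{\frac{p'}p}\ \ge\ p\log\frac{q'}q+(\sqrt{p'}-\sqrt p)^2,
$$
by $\log t\le t-1$. Finally, $\operatorname{Av}\log q'=\log\max(q,r^2)$. ∎

For strictly positive $f\in C(\mathcal I)$, let $\lambda(f)$ be the spectral radius of $\varphi\mapsto S(f\varphi)$. By (H3), fact (T2) applies, and it shows that $\varphi\mapsto S^*(f\varphi)$ has the same spectral radius. The function $\lambda$ is monotone and homogeneous of degree one. It is therefore continuous in the uniform norm.

The next lemma is a strict maximum principle. Its Jensen step is a standard form of the log-convexity of Perron roots [K].

**Lemma 5.** *Suppose $a$ takes no value in the closed disc of radius $r$ about $\zeta$. Let $f\in C(\mathcal I)$ be strictly positive. If $\lambda(f/q')\le1$ for every $\zeta'$ on the circle, then $\lambda(f/q)<1$.*

*Proof.* Write $\lambda=\lambda(f/q)$ and $\lambda'=\lambda(f/q')$, with positive eigenfunctions $\varphi$ and $\varphi'$. Let $\psi$ be the positive eigenfunction of the transpose at $\zeta$, normalised by $\langle\psi\varphi\rangle=1$. The probability measure
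$$
\nu(dx\,dy)=\lambda^{-1}\psi(x)s(x,y)\frac{f(y)}{q(y)}\varphi(y)\,dx\,dy
$$
has both marginal densities equal to $\psi\varphi$. With $\chi=\varphi'/\varphi$, the eigenvalue equation for $\varphi'$ gives
$$
\frac{\lambda'}\lambda=\int\frac{q(y)}{q'(y)}\,\frac{\chi(y)}{\chi(x)}\,\nu(dx\,dy).\tag{17}
$$
By Jensen's inequality and equality of the marginals,
$$
\log(\lambda'/\lambda)\ge\langle\psi\varphi\log(q/q')\rangle.
$$
The right side is continuous in $\zeta'$ and has average zero on the circle.

If $\lambda\ge1$, the left side is nonpositive, so both sides vanish for every $\zeta'$. Equality in Jensen's inequality then forces the integrand of (17) to equal $1$ on $\operatorname{supp}\nu$. This support contains the diagonal, because $s(x,x)>0$. Hence $q'=q$ for every $\zeta'$, contradicting $\operatorname{Av}q'=q+r^2$. ∎

**Proof that $d>0$ on $\mathcal O$.** Take any closed disc in $\mathcal O$, with centre $\zeta$ and radius $r$. By (13) and the mean value property, the left side of (15) tends to zero as $\eta\downarrow0$. So both terms on the right tend to zero.

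*Step 1: $a$ takes no value in $\mathcal O$.* By (13), $\langle\alpha+\beta\rangle\le C$. Thus $u$ and $v$ are bounded and equicontinuous in $x$, uniformly over the disc and over $\eta\le1$. In particular $p\ge cq$, and (15) gives $\langle q\log_+(r^2/q)\rangle=0$.

By continuity, $a$ takes no value in the punctured disc $0<|z-\zeta|<r$. Such punctured discs cover $\mathcal O$.

*Step 2: $\lambda(1/q)<1$.* Now $q$ and $q'$ are bounded below. The functions $p$ and $p'$ are therefore equicontinuous and lie between a positive constant and $1$. By Arzelà–Ascoli and (15), there is a sequence $\eta_j\downarrow0$ along which

- $p$ converges uniformly to some $f>0$, and
- $\langle(\sqrt{p'}-\sqrt p)^2\rangle\to0$ for almost every $\zeta'$.

For those $\zeta'$, equicontinuity gives $p'\to f$ uniformly, that is, $g'\to f/q'$.

By (14), $S(g'u')\le u'$ with $u'>0$, so $\lambda(g')\le1$. Hence $\lambda(f/q')\le1$ for almost every $\zeta'$, and by continuity for all $\zeta'$. Lemma 5 gives $\lambda(f/q)<1$.

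At the centre, $g\to f/q$ uniformly, while $u=\eta+S(gu)$ and $v=\eta+S^*(gv)$. Inverting these linear equations gives $u,v=O(\eta_j)$. Thus $f=\lim q/(q+uv)=1$, and $\lambda(1/q)<1$.

*Step 3: the gap.* Consider the system
$$
u=\eta+S\frac u{q+uv},\qquad v=\eta+S^*\frac v{q+uv}
$$
near the origin of $\mathbb C\times C(\mathcal I)^2$. Its linearisation in $(u,v)$ is invertible by Step 2. The implicit function theorem gives a unique small solution, holomorphic in $\eta$ near $0$. By uniqueness, it is odd in $\eta$ and real for real $\eta$. The same is true of
$$
\kappa(\eta)=\frac12\Big\langle\frac{u+v}{q+uv}\Big\rangle.
$$

For large $j$, the solution of (14) is small on an interval around $\eta_j$, so it agrees there with the solution just constructed. By analytic continuation, $m(w)=\mathrm i\kappa(-\mathrm iw)$ for small $w$ in the upper half-plane. The right side is holomorphic near $0$ and real for real $w$. Stieltjes inversion shows that $\rho_\zeta$ vanishes near $0$, so $d(\zeta)>0$. (This last criterion for a gap is also used in [HH].) ∎

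**Proof that $\{d>0\}\subset\mathcal O$.** Put
$$
\ell_n(\zeta)=\frac1n\log|\det Y|=\int\log|t|\,\rho_n(dt).
$$
Suppose $d>2c>0$ on a closed disc. By (i), almost surely $s_{\min}(Y)>c$ on this disc for large $n$. There $\ell_n=\int\log\max(|t|,c)\,d\rho_n$ is harmonic and $c^{-1}$-Lipschitz. By Lemma 1, $\ell_n\to U$ almost surely on a countable dense subset, hence uniformly. So $U$ is harmonic in the open disc. This completes the proof of (ii). ∎

## 6. The eigenvalue distribution: proof of (iii)

Fix $\zeta$. Call a sequence of random matrices *tame* if, for some $b$, its norm is at most $n^b$ with probability tending to one. The matrix $Y$ is tame. We claim that $Y^{-1}$ is tame too.

Let $Y_{[k]}$ be the principal submatrix indexed by the first $k$ intervals, with $Y_{[0]}$ empty. Suppose $Y_{[k-1]}^{-1}$ is tame. The Schur complement of $Y_{[k-1]}$ in $Y_{[k]}$ is the $k$th diagonal block of $X_n$ plus a tame matrix independent of that block. Since $k\to k$, we can condition, rescale and apply (T3). So the Schur complement has a tame inverse, and block inversion shows that $Y_{[k]}^{-1}$ is tame. The claim follows by induction.

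The rest is the standard Hermitization argument; compare [BCh]. Let $\eta_n=n^{-1/100}$ and work on $\Omega_n\cap\{s_{\min}(Y)\ge n^{-b}\}$. For $y\ge0$ we have $\log(1+y)\le(1+\log(1+y))\frac y{1+y}$. With Lemma 3, this gives
$$
\int_0^{\eta_n}\operatorname{Im}m_n(\mathrm iy)\,dy=\frac12\int\log\Big(1+\frac{\eta_n^2}{t^2}\Big)\rho_n(dt)\le C(\log n)\,\eta_n\operatorname{Im}m_n(\mathrm i\eta_n)=o(1).
$$
For fixed $\eta\le1$, Lemmas 1 and 3 now yield
$$
\ell_n(\zeta)=\int\log|t-\mathrm i\eta|\,\rho_n(dt)-\int_0^\eta\operatorname{Im}m_n(\mathrm iy)\,dy=U_\eta(\zeta)+O(\eta)+o(1).
$$
By (13), $\ell_n(\zeta)\to U(\zeta)$ in probability, for every $\zeta$.

Also $\ell_n(\zeta)=\int\log|z-\zeta|\,\mu_n(dz)$, and Schur's inequality gives
$$
\mathbb E\int|z|^2\,d\mu_n\le\frac1n\mathbb E\|X_n+A_n\|_2^2\le C.\tag{18}
$$
The logarithm is locally square integrable, so (18) shows that $\mathbb E\int_{\mathcal D}|\ell_n|^2$ is bounded for each disc $\mathcal D$. Uniform integrability gives $\mathbb E\int_{\mathcal D}|\ell_n-U|\to0$. Hence, for $f\in C_c^\infty(\mathbb C)$,
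$$
\int f\,d\mu_n=\frac1{2\pi}\int\ell_n\,\Delta f\ \longrightarrow\ \frac1{2\pi}\int U\,\Delta f\qquad\text{in }L^1(\mathbb P).
$$
The measures $\mathbb E\mu_n$ are tight by (18). So $\sigma$ is a probability measure, and the convergence extends to all bounded continuous $f$. ∎

## References

[AEK] J. Alt, L. Erdős, T. Krüger, *The Dyson equation with linear self-energy: spectral bands, edges and cusps*, Doc. Math. 25 (2020).

[AEKN] J. Alt, L. Erdős, T. Krüger, Y. Nemish, *Location of the spectrum of Kronecker random matrices*, Ann. Inst. H. Poincaré Probab. Statist. 55 (2019), 661–696.

[AK1] J. Alt, T. Krüger, *Spectrum occupies pseudospectrum for random matrices with diagonal deformation and variance profile*, Random Matrices Theory Appl. 15 (2026), 2650013; arXiv:2404.17573.

[AK2] J. Alt, T. Krüger, *Brown measures of deformed $L^\infty$-valued circular elements*, Forum Math. Sigma 14 (2026), e75; arXiv:2409.15405.

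[BCa] C. Bordenave, M. Capitaine, *Outlier eigenvalues for deformed i.i.d. random matrices*, Comm. Pure Appl. Math. 69 (2016).

[BCh] C. Bordenave, D. Chafaï, *Around the circular law*, Probab. Surv. 9 (2012), 1–89.

[BS1] Z. D. Bai, J. W. Silverstein, *No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices*, Ann. Probab. 26 (1998).

[BS2] Z. D. Bai, J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.

[BvH] T. Brailovskaya, R. van Handel, *Universality and sharp matrix concentration inequalities*, Geom. Funct. Anal. 34 (2024); arXiv:2201.05142.

[CCEJ] A. Campbell, G. Cipolloni, L. Erdős, H. C. Ji, *On the spectral edge of non-Hermitian random matrices*, arXiv:2404.17512.

[CHNR] N. Cook, W. Hachem, J. Najim, D. Renfrew, *Non-Hermitian random matrices with a variance profile (I)*, Electron. J. Probab. 23 (2018).

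[ESY] L. Erdős, B. Schlein, H.-T. Yau, *Local semicircle law and complete delocalization for Wigner random matrices*, Comm. Math. Phys. 287 (2009).

[G] V. L. Girko, *The circular law*, Teor. Veroyatnost. i Primenen. 29 (1984).

[HH] B. C. Hall, C.-W. Ho, *Spectral results for free random variables*, arXiv:2510.03382.

[HS] Y. Han, Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.

[K] J. F. C. Kingman, *A convexity property of positive matrices*, Quart. J. Math. 12 (1961).

[Sch] H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.
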